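\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}\def\V{{\mathbb V}}\def\U{{\mathbb U}}\def\W{{\mathbb W}}
\def\G{{\mathbb G}}
\def\cM{{\mathscr M}}\def\cD{{\mathscr D}}\def\cH{{\mathscr H}}
\def\cE{{\mathscr E}}\def\cK{{\mathscr K}}\def\cG{{\mathscr G}}
\def\cU{{\mathscr U}}\def\cL{{\mathscr L}}\def\O{{\mathscr O}}
\def\reg{{\mathrm{reg}}}\def\Res{{\mathrm{Res}}}\def\NF{{\mathrm{NF}}}
\def\NS{{\mathrm{NS}}}\def\Ext{{\mathrm{Ext}}}\def\Hom{{\mathrm{Hom}}}
\def\Coker{{\mathrm{Coker}}}\def\Ker{{\mathrm{Ker}}}\def\MHS{{\mathrm{MHS}}}
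\def\Hdg{{\mathrm{Hdg}}}\def\Sol{{\mathrm{Sol}}}
\def\ot{\otimes}\def\op{\oplus}\def\lra{\longrightarrow}
\def\ol#1{\overline{#1}}\def\wt#1{\widetilde{#1}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title{A formula for Beilinson's regulator map on $K_1$\\ of an arbitrary fibration of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
For a smooth projective variety $X$ over $\C$, Beilinson's regulator maps motivic cohomology to Deligne--Beilinson cohomology. This paper concerns its $K_1$-part
\[
\reg:H^3_\cM(X,\Q(2))\lra H^3_\cD(X,\Q(2))
\]
when $X$ is a surface with a fibration $f:X\to C$ in curves of genus $g$, and elements $\xi$ supported on a union $D$ of fibers. The class $\reg(\xi)$ is a linear form on $F^1H^2(X)$, defined up to periods. On holomorphic 2-forms it is the integral over a chain $\Gamma$ with boundary in $D$ (cf.\ \cite{Le}). The difficulty lies in the classes of type $(1,1)$, which the real regulator requires.

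Asakura \cite[Theorem 4.1]{As} represented $F^1H^2(X)$, modulo the obvious algebraic classes, by rational 2-forms with poles along fibers, and showed that $\reg(\xi)$ is still integration over $\Gamma$. He assumes that $f$ has a section and a totally degenerate semistable fiber, and that the logarithmic Kodaira--Spencer map is bijective at the points under $D$. The last condition forces every component of $D$ to be rational \cite[Lemma 3.7]{As}. Asakura and Otsubo \cite{AO1,AO2,AO3} went on to compute regulators of hypergeometric fibrations, where the relevant factor of the Picard variety again degenerates totally. We know of no earlier version of the formula for a general fibration.

Our main result, Theorem \ref{main}, removes all three assumptions.
\begin{itemize}
\item For every $f$ and every $D$, the regulator is computed by the integrals $\int_\Gamma\omega$, where $\omega$ runs over a space of rational 2-forms defined by explicit residue conditions. The poles can be placed along any one fiber outside $D$, with an explicit bound on their order.
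\item These forms need not represent all of $F^1$, so Asakura's description of the \emph{whole} extension group fails in general. We find the exact obstruction. It is $H^1$ of the unitary part of the Hodge bundle, and it causes no loss of information about $\reg(\xi)$.
\item Since $D$ is arbitrary, the formula applies, modulo the decomposable part, to every element of $H^3_\cM(Y,\Q(2))$ on every smooth projective surface $Y$ (Corollary \ref{all}).
\end{itemize}

Asakura applied his formula to five elliptic fibrations, and proved that one real regulator is nonzero after the base change $t\mapsto t^l$ with $l$ a large prime \cite[Corollary 5.8]{As}. Further cases are in \cite{AO1}, and \cite{AO2} expects non-vanishing in general in its setting. For general members of families of surfaces see \cite{As2,CDKL,CL}. We treat cyclic base changes of an arbitrary fibration, and bound both the kernel and the cokernel of the real regulator for all but finitely many characters (Theorem \ref{tower}). This gives injectivity in one range and surjectivity in another. In particular we obtain fibered surfaces over $\ol\Q$, of every fiber genus, whose real regulator is surjective and whose indecomposable part has arbitrarily large rank.

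Several of the methods have older models. The residue formula imitates the reciprocity law for abelian differentials of the second and third kinds. The pole bound is a Wronskian argument of the type used for abelian integrals (cf.\ \cite{Mo}). The unitary part is that of the Fujita decomposition (cf.\ \cite{CD}). Theorem \ref{tower} is in the spirit of generic vanishing \cite{GL}, and its use of a large oscillating parameter is borrowed from inverse problems (cf.\ \cite{Bu}).

In \S\ref{reg-sect} we recall what we need about the regulator. The rational 2-forms are constructed in \S\ref{form-sect}, and the formula is proved in \S\ref{main-sect}. Cyclic base changes and examples occupy \S\ref{tower-sect}. The appendix \S\ref{app} proves the analytic estimate used there.

\section{Regulator map on $H^3_\cM(X,\Q(2))$}\label{reg-sect}
A \emph{fibration of curves} is a morphism $f:X\to C$ with connected fibers from a smooth projective surface onto a smooth projective curve over $\C$, whose general fiber has genus $g\geq1$. Fix an irreducible curve in $X$ which dominates $C$ (the section, if one is given). Let $\NF\subset H^2(X,\Q)$ be spanned by this curve and the components of the fibers. By Zariski's lemma the cup product is nondegenerate on $\NF$. Put
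\[
H:=\NF^\perp\cong H^2(X,\Q)/\NF,\qquad
J(H):=\Ext^1_\MHS(\Q,H(2))\cong (F^1H)^\vee/H^\vee .
\]
Here $F^\bullet$ is the Hodge filtration on the complexification, and $H^\vee=\Hom(H,\Q)$.

\subsection{Elements supported on fibers}
Let $\Sigma\subset C$ be a nonempty finite set and $D=f^{-1}(\Sigma)$. Let $H_D\subset H^2(X,D;\Q)$ be the inverse image of $H$. We have an exact sequence of mixed Hodge structures
\begin{equation}\label{seq}
H^1(X)\lra H^1(D)\lra H_D\lra H\lra0 .
\end{equation}
For $A=\Q,\R$ put $\Hdg(D)_A:=\Hom_{A\text{-}\MHS}(H^1(D,A),A)\subset H_1(D,A)$. By weights, its elements vanish on the image of $H^1(X)$. The dual of \eqref{seq} therefore has a connecting homomorphism
\[
\delta_A:\Hdg(D)_A\lra \Ext^1_{A\text{-}\MHS}(A,H_A(2)).
\]

\begin{thm}[{\cite[Theorem 2.1, Proposition 2.2]{As}}]\label{known}
There is a surjection $\reg_D:H^3_{\cM,D}(X,\Q(2))\to\Hdg(D)_\Q$ such that the image of $\reg(\xi)$ in $J(H)$ is $\delta_\Q(\reg_D(\xi))$.
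\end{thm}

We write $\reg(\xi)$ also for this image. It has the following explicit form \cite[\S2.2]{As}. Let $\Gamma:H_D\to\Q$ be any linear form which pulls back to $\gamma=\reg_D(\xi)$ on $H^1(D)$. Then $\reg(\xi)$ is represented by
\begin{equation}\label{rep}
\reg_\Gamma:F^1H\lra\C,\qquad \alpha\longmapsto\Gamma(\alpha_D),
\end{equation}
where $\alpha_D\in F^1H_D$ is any lifting of $\alpha$.

\subsection{The real regulator}
The real regulator of $\xi$ modulo $\NF$ is $\delta_\R(\gamma)$. Put $M:=H_D^\vee(-2)$. By Poincar\'e duality this is $H^2(X\setminus D)$ modulo the image of $\NF$.

\begin{lem}\label{real}
There are natural isomorphisms
\[
\Ker(\delta_\R)\ot\C\cong F^2M\cap\ol{F^2M},\qquad
\Coker(\delta_\R)\ot\C\cong M_\C/(F^2M+\ol{F^2M}).
\]
\end{lem}
\begin{proof}
The quotient $M/H\subset H_1(D)(-2)$ has Hodge types $(2,2)$, $(2,1)$, $(1,2)$, so $\Ext^1(\R,(M/H)_\R(2))=0$. Also $\Hom(\R,H_\R(2))=0$. By the long exact sequence, the kernel of $\delta_\R$ is $\Hom(\R,M_\R(2))=M_\R\cap F^2M$, and its cokernel is $\Ext^1(\R,M_\R(2))=M_\C/(M_\R+F^2M)$. Now complexify.
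\end{proof}

\section{Cohomology of a fibration and rational 2-forms}\label{form-sect}
\subsection{Notation and Deligne's canonical extension}
Fix a nonempty finite set $R\subset C\setminus\Sigma$, where poles will be allowed. Put $C^o=C\setminus R$ and $X^o=f^{-1}(C^o)$. Let $T\subset C$ be a finite set containing $\Sigma$, $R$ and the critical values of $f$. Put
\[
j:S=C\setminus T\hookrightarrow C,\qquad T^o=T\setminus R,\qquad \kappa=2g(C)-2+\#T\geq0 .
\]
Let $\V=R^1f_*\Q|_S$, and let $(\cH,\nabla)$ be the associated flat bundle. The Hodge subbundle $F^1\subset\cH$ is Lagrangian for the cup product $\la\ ,\ \ra$. We regard a 2-form $dz\wedge\psi$ as the section $dz\ot[\psi]$ of $\Omega^1\ot F^1$.

The letter $z$ denotes a local coordinate at a point of $C$. Estimates for sections of $\cH$ as $z\to0$ refer to their coordinates in a flat frame, on sectors of bounded angle. \emph{Logarithmic growth} means $O(|\log|z||^k)$ for some $k$. Deligne's canonical extension $\cH_e$, whose exponents lie in $[0,1)$, is the sheaf of holomorphic sections of logarithmic growth. Put $\cE=\cH_e\cap j_*F^1$ and $\cK=f_*\Omega^2_X$. We use the following standard facts; see \cite{St}, \cite{Zu} and \cite[\S3.2]{As} for the first three and \cite{Fu} for the last.
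\begin{itemize}
\item[\bf(F1)] $R^1f_*\Q=j_*\V$, and $H^1(f^{-1}(P))$ is a mixed Hodge substructure of the limit of $\V$ at $P$.
\item[\bf(F2)] $\cH_e/\cE=R^1f_*\O_X$, so $\cK=\mathcal{H}om(\cH_e/\cE,\Omega^1_C)$ by relative duality. Thus $\cK$ consists of the sections of $\Omega^1\ot F^1$ which are $O(|z|^\epsilon)\,dz/z$ for some $\epsilon>0$.
\item[\bf(F3)] The space $\Theta:=F^2H^2(X\setminus D)$ of logarithmic 2-forms consists of the sections of $\cK$ on $C\setminus\Sigma$ which lie in $\Omega^1_C(\log\Sigma)\ot\cE$ near $\Sigma$.
\item[\bf(F4)] The bundle $f_*\omega_{X/C}$ is nef, so its coherent quotients have degree $\geq0$. It contains $\cE$, and equals $\cE$ where the local monodromy is unipotent.
\end{itemize}

Let $\U\subset\V_\C$ be the local system of flat sections which lie in $F^1$. It is unitary. We denote the canonical extension of $\O_S\ot\U$ by $\cU_e$. Let $\W$ be the orthogonal complement of $\U\op\ol\U$. Then
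\begin{equation}\label{dec}
\V_\C=\W\op\U\op\ol\U,\qquad \U^\perp=\W\op\U,\qquad F^1\subset\O_S\ot\U^\perp,
\end{equation}
and the three projectors preserve $F^1$.

\subsection{Relative cohomology and Lefschetz thimbles}
By (F1) and the Leray spectral sequence,
\[
H=H^1(C,j_*\V),\qquad H_D=H^1(C,\Sigma;j_*\V),\qquad M=H^1(C\setminus\Sigma,j_*\V).
\]
Likewise $H^1(C^o,\Sigma;j_*\V)$ is the subspace of $H^2(X^o,D)$ of classes vanishing on all fibers. The restriction map from $H_D$ to this subspace is injective, because $j_*\V$ has no local $H^1$ at a point. For a direct summand $\mathbb L$ of $\V$ or $\V_\C$, we write $H(\mathbb L)$ and $H_D(\mathbb L)$ for the corresponding summands.

Every class in $H_D\ot\C$ is represented by a closed $\V_\C$-valued $C^\infty$ 1-form with compact support in $S$. Up to sign, the duality between $H_D$ and $M$ is $(x,y)=\int_S\la x\wedge y\ra$. Since $\NF$ has type $(1,1)$, we have
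\begin{equation}\label{perp}
F^2M=\Theta,\qquad F^1H_D=\{x\mid (x,\theta)=0\text{ for all }\theta\in\Theta\}.
\end{equation}

Let $\omega\in\varGamma(X^o,\Omega^2_X)$. It vanishes on every curve, so integration over relative cycles defines a class $\hat\omega\in H^1(C^o,\Sigma;j_*\V_\C)$. For $P\in T^o$, (F2) allows us to integrate $\omega$ along the radii starting at $P$. This gives a single-valued section $\eta_P$ on a punctured disc with
\begin{equation}\label{prim}
\nabla\eta_P=\omega,\qquad \eta_P=O(|z|^\epsilon).
\end{equation}
For $P\in T$, let $\rho_P$ be a $C^\infty$ function with small support which equals $1$ near $P$.

\begin{lem}\label{class}
The class $\hat\omega$ is represented by $\omega-\sum_{P\in T^o}\nabla(\rho_P\eta_P)$.
\end{lem}
\begin{proof}
By functoriality we may assume $\Sigma=T^o$. A Lefschetz thimble is the chain swept out by a flat family of 1-cycles over a path in $C^o$ meeting $T^o$ at most in its end points. The dual of $H^1(C^o,T^o;j_*\V)$ is spanned by sums of thimbles whose boundaries over $S$ are homologous to zero in the fibers. We close these up by chains in the fibers, on which $\omega$ vanishes. By Fubini's theorem, the integral of the 2-form $\omega$ over such a cycle is that of the $\V_\C$-valued 1-form $\omega$. The integral of $\nabla(\rho_P\eta_P)$ is zero, since $\eta_P$ tends to $0$ at $P$.
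\end{proof}

\subsection{The spaces $\Lambda_m$}
We call $\omega\in\varGamma(X^o,\Omega^2_X)$ \emph{of the second kind} if near each $Q\in R$ one has $\omega=\nabla\eta_Q$ for a single-valued section $\eta_Q$ of $\cH$. Such a section is meromorphic, as $\nabla$ is regular. Then
\[
\wt\omega:=\Big[\omega-\sum_{P\in T}\nabla(\rho_P\eta_P)\Big]\in H_D\ot\C
\]
is the unique class restricting to $\hat\omega$. Conversely, if $\hat\omega$ comes from $H_D\ot\C$, then it is trivial on a punctured disc at each $Q\in R$, and $\omega$ is of the second kind. Let $[\omega]\in H_\C$ be the image of $\wt\omega$. For $\theta\in\Theta$ put
\[
\Res(\omega,\theta):=\sum_{Q\in R}\Res_Q\la\eta_Q,\theta\ra .
\]
Two choices of $\eta_Q$ differ by a section of $\cH_e$, so this is well defined by (F2).

\begin{prop}\label{recip}
We have $(\wt\omega,\theta)=2\pi i\,\Res(\omega,\theta)$. In particular, $\wt\omega\in F^1H_D$ if and only if $\Res(\omega,\theta)=0$ for all $\theta\in\Theta$.
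\end{prop}
\begin{proof}
The form $\la\omega\wedge\theta\ra$ vanishes by type. Stokes' theorem gives
\[
(\wt\omega,\theta)=-\sum_{P\in T}\int_S d\big(\rho_P\la\eta_P,\theta\ra\big)=2\pi i\sum_{P\in T}\Res_P\la\eta_P,\theta\ra .
\]
At $P\in T^o$ the 1-form $\la\eta_P,\theta\ra$ has no pole, by \eqref{prim} and (F3). The last assertion follows from \eqref{perp}.
\end{proof}

For $m\geq0$ define
\[
\Lambda_m:=\left\{\omega\in H^0(X,\Omega^2_X(mf^*R))\ \middle|\
\begin{array}{l}\omega\text{ is of the second kind, and}\\
\Res(\omega,\theta)=0\text{ for all }\theta\in\Theta\end{array}\right\}.
\]
Let $\ol\Lambda_m$ be its quotient by the forms $\omega=\nabla\eta$ with $\eta$ a rational section of $\cH$. Since $H\subset H^1(S,\V)$, the map $\omega\mapsto[\omega]$ embeds $\ol\Lambda_m$ in $F^1H$. The conditions defining $\Lambda_m$ are linear equations in finitely many Laurent coefficients at $R$. They involve no periods, and they are defined over any field of definition of $(f,\Sigma,R)$.

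\subsection{Forms with poles along one fiber}
The next proposition takes the place of the bijectivity of the Kodaira--Spencer map.

\begin{prop}\label{gen}
Let $R=\{Q\}$ and $m>\binom{g+2}{2}\kappa$. Then the classes $\hat\omega$ with $\omega\in H^0(C,\cK(mQ))$ fill up $H^1(C^o,\Sigma;j_*\U^\perp)$.
\end{prop}
\begin{proof}
The group for $T^o$ surjects onto the group for $\Sigma$, so we may assume $\Sigma=T^o$. By \eqref{dec} and Lemma \ref{class}, the classes $\hat\omega$ lie in the stated summand.

The dual of $H^1(C^o,T^o;j_*\V_\C)$ is the first cohomology of the complex of $\V_\C$-valued forms on $S$ which vanish near $Q$. Let $\beta$ be a closed 1-form in this complex which annihilates every $\hat\omega$. The dual of $\U^\perp$ is $\V_\C/\U$. So we must show that $\beta$ is exact in this complex modulo $\U$.

\emph{Step 1: a multivalued section vanishing to order $m$.}
After adding an exact form, we may assume that near $T^o$ the form $\beta$ is a holomorphic section of $\Omega^1_C(\log T)\ot\cH_e$. Then its $(0,1)$-component $\beta^{0,1}$ has compact support in $S$. By Lemma \ref{class}, Stokes' theorem and \eqref{prim},
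\[
\int_C\la\omega\wedge\beta^{0,1}\ra=0\qquad\text{for all }\omega\in H^0(C,\cK(mQ)).
\]
By (F2) and Serre duality, $\beta^{0,1}\equiv\bar\partial h$ modulo $F^1$ for a $C^\infty$ section $h$ of $(\cH_e/\cE)(-mQ)$ on $C$. The section $h$ is holomorphic near $T$. Let $b$ be the multivalued primitive of $\beta$ which has a branch vanishing near $Q$, and put
\[
\nu:=(b\bmod F^1)-h .
\]
This is a multivalued holomorphic section of $\cH/F^1=(F^1)^\vee$. Its branches differ by images of flat sections of $\V_\C$, and have liftings to $\cH$ of logarithmic growth at $T$. One branch equals $-h$ near $Q$.

Suppose that $\nu=0$. Then the branches of $b$ differ by flat sections lying in $F^1$. So $b$ is single-valued modulo $\U$ and vanishes near $Q$, as required. It remains to show that $\nu\neq0$ implies $m\leq\binom{g+2}{2}\kappa$.

\emph{Step 2: a bound for the order.}
Let $\G\subset\cH/F^1$ be the local system spanned over $\C$ by $\nu$ and the image of $\V_\C$. Its rank is at most $2g+1$. Choose a covering $C'\to C$ of some degree $d$, unramified over $S$, on which $\V$ has unipotent local monodromy. Then the same holds for $\G$. Let $\cE'$ be the extension of $F^1$ in the canonical extension on $C'$. Let $\cL$ be the pull-back of $\Omega^1_C(\log T)$; it is the sheaf of logarithmic 1-forms on $C'$, and has degree $d\kappa$.

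The canonical extension $\cG$ of $\O\ot\G^\vee$ to $C'$ has degree $0$. By logarithmic growth, the pairing between $\G$ and $F^1$ extends to a map $\cE'\to\cG$. This map is injective because $\G$ spans the fibers of $\cH/F^1$. Let $\cG_0$ be its image, and put
\[
\cG_k:=\cG_{k-1}+\nabla_{\cL^{-1}}\cG_{k-1},\qquad r_k:=\mathrm{rank}\,(\cG_k/\cG_{k-1}).
\]
If $r_k=0$, then $\cG_{k-1}$ is generically stable under $\nabla$. Its annihilator is then a local subsystem of $\G\subset(F^1)^\vee$ which kills $F^1$, hence zero. So there is $n\geq 0$ such that $\cG_n$ has full rank, $r_1,\dots,r_n\geq1$ and $\sum_{k=1}^n r_k\leq g+1$. It follows that $\sum_{k=1}^n kr_k\leq\binom{g+2}{2}$.

Differentiation gives $\O$-linear surjections $\cE'\ot\cL^{-k}\to\cG_k/\cG_{k-1}$. By (F4) we have $\deg\cG_0\geq0$ and $\deg(\cG_k/\cG_{k-1})\geq-kr_kd\kappa$. Hence
\begin{equation}\label{len}
\mathrm{length}(\cG/\cG_n)=-\deg\cG_n\leq\binom{g+2}{2}d\kappa .
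\end{equation}

Let $Q'$ lie over $Q$ with ramification index $e$, and let $z$ be a coordinate at $Q'$. The branch $-h$ of $\nu$ is a nonzero section of $\G$ invariant under the local monodromy. Evaluation on it is therefore a horizontal surjection $\cG_{Q'}\to\O_{Q'}$. It maps $\cG_0$ into the ideal $(z^{em})$. This ideal is stable under $z\,d/dz$, so it also contains the image of $\cG_n$. Thus $\cG/\cG_n$ has length at least $em$ at $Q'$. The sum over all $Q'$ is $dm$, and \eqref{len} gives $m\leq\binom{g+2}{2}\kappa$.
\end{proof}

\begin{prop}\label{image}
Let $R$ be arbitrary and $m>\binom{g+2}{2}\kappa$. Then $\ol\Lambda_m=F^1H\cap H(\U^\perp)$, and its codimension in $F^1H$ is $h^1(C,\cU_e)$.
\end{prop}
\begin{proof}
The inclusion $\subset$ follows from \eqref{dec}. Apply Proposition \ref{gen} to one point of $R$. It shows that each $x\in H_D(\U^\perp)$ equals $\wt\omega$ for a form $\omega$ of the second kind with a pole of order at most $m$. If $x\in F^1H_D$, then $\omega\in\Lambda_m$ by Proposition \ref{recip}. The space $\Theta$ splits according to \eqref{dec}. By \eqref{perp} so does $F^1H_D$, and hence so does its image $F^1H$. Therefore $F^1H_D\cap H_D(\U^\perp)$ maps onto $F^1H\cap H(\U^\perp)$. This proves the equality.

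A complement of $\ol\Lambda_m$ is $F^1H\cap H(\ol\U)$. It is dual to the quotient of $H(\U)$ by the image of $H^0(C,\cK_\U)$, where $\cK_\U$ is the summand of $\cK$ belonging to $\U$. The local monodromy of $\U$ is semisimple, so $\nabla:\cU_e\to\cK_\U$ is a resolution of $j_*\U$. The quotient is thus the kernel of $H^1(C,\cU_e)\to H^1(C,\cK_\U)$. Up to sign, this map is Serre dual to $\nabla$ acting on the global sections of the canonical extension of $\O_S\ot\ol\U$. These are bounded holomorphic sections of a unitary flat bundle, so they are flat by the maximum principle. The map is therefore zero.
\end{proof}

\section{A formula for the regulator on $K_1$ of a fibration of curves}\label{main-sect}
Fix an integer $m>\binom{g+2}{2}\kappa$, and consider the period map
\[
\Phi:H_2(X^o,\Q)\lra\Hom(\ol\Lambda_m,\C),\qquad \Delta\longmapsto\Big[\omega\mapsto\int_\Delta\omega\Big].
\]
As $H\to H^2(X^o)$ is injective, $H_2(X^o,\Q)\to H^\vee$ is surjective. Restriction of linear forms to $\ol\Lambda_m\subset F^1H$ thus gives a surjection $q:J(H)\to\Coker(\Phi)$. We can now state the main theorem.

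\begin{thm}\label{main}
Let $f:X\to C$ be any fibration of curves, and let $\Sigma,R\subset C$ be any disjoint nonempty finite sets. Let $\xi\in H^3_{\cM,D}(X,\Q(2))$ and $\gamma=\reg_D(\xi)$. There is $\Gamma\in H_2(X^o,D;\Q)$ with $\partial\Gamma=\gamma$, and for any such $\Gamma$ the following hold.
\begin{enumerate}
\item[\rm(1)] We have
\[
q(\reg(\xi))=\Big[\omega\longmapsto\int_\Gamma\omega\Big]\in\Coker(\Phi).
\]
This determines $\reg(\xi)$: the map $q$ is injective on a direct summand of $J(H)$ which contains the image of $H^3_{\cM,D}(X,\Q(2))$.
\item[\rm(2)] The map $q$ is an isomorphism if and only if $H^1(C,\cU_e)=0$. If this group is nonzero, then some class in $F^1H$ is not represented by any rational 2-form with poles along fibers.
\item[\rm(3)] There is $\theta_\gamma\in\Theta$ such that $\Res_P\la x,\theta_\gamma\ra=\gamma(x)$ for all $P\in\Sigma$ and $x\in H^1(f^{-1}(P),\C)$. For every form $\omega$ of the second kind with $[\omega]\in F^1H$, the representative \eqref{rep} of $\reg(\xi)$ satisfies
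\[
\reg_\Gamma([\omega])=\int_\Gamma\omega+\Res(\omega,\theta_\gamma).
\]
\end{enumerate}
\end{thm}
\begin{proof}
The linear form $\gamma$ factors through the image of $H^1(D)$ in $H_D\subset H^2(X^o,D)$. Its extensions to $H^2(X^o,D;\Q)$ are the required classes $\Gamma$. For $\omega$ of the second kind we have $\Gamma(\wt\omega)=\int_\Gamma\omega$.

(1) If $\omega\in\Lambda_m$, then $\wt\omega$ is a lifting of $[\omega]$ to $F^1H_D$ by Proposition \ref{recip}. So the formula follows from \eqref{rep}.

The local system $\V$ is semisimple \cite[4.2.6]{De}. Write $\V=\V'\op\V''$, where $\V''$ is the sum of the isotypic components whose local monodromy at every point of $\Sigma$ is finite. The two projectors are central idempotents of $\mathrm{End}(\V)$. By the theorem of the fixed part this algebra carries a Hodge structure. The circle group defining it acts by algebra automorphisms, and hence fixes the finitely many central idempotents. So $\V'$ and $\V''$ are subvariations of Hodge structure, and the induced decompositions of $H$ and $H_D$ respect $F^1$.

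The limit of $\V''$ at $P\in\Sigma$ is pure of weight one. By (F1), so is the $\V''$-part of $H^1(D)$, and $\gamma$ vanishes on it. In \eqref{rep} we may therefore replace $\Gamma$ by its composition with the projection onto $H_D(\V')$. Hence $\reg(\xi)$ lies in the summand $J(H(\V'))$.

Let $N_P$ be the logarithm of the unipotent part of the monodromy at $P$. Then $\V''$ is the common kernel of all conjugates of the $N_P$, $P\in\Sigma$, under the monodromy group, and this description persists over $\C$. Each $N_P$ vanishes on the unitary local systems $\U$ and $\ol\U$. So $\U\op\ol\U\subset\V''_\C$, and $\V'_\C=(\V''_\C)^\perp\subset\W$. By Proposition \ref{image}, $\ol\Lambda_m$ is the direct sum of $F^1H(\V')$ and a subspace of $F^1H(\V'')$. Thus $q$ maps $J(H(\V'))$ isomorphically onto a direct summand of $\Coker(\Phi)$.

(2) The kernel of $q$ is a quotient of $(F^1H/\ol\Lambda_m)^\vee$ by a countable group. It vanishes exactly when $\ol\Lambda_m=F^1H$, so Proposition \ref{image} gives the criterion. Any rational 2-form with poles along fibers takes values in $\O\ot\U^\perp$. It cannot represent a nonzero element of $F^1H\cap H(\ol\U)$.

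(3) The form $\gamma$ vanishes on $F^1H^1(D)$. By strictness it extends to a linear form on $H_D\ot\C$ vanishing on $F^1H_D$. By \eqref{perp} this extension is $-\frac1{2\pi i}(\ \cdot\ ,\theta_\gamma)$ for some $\theta_\gamma\in\Theta$. The image of $x\in H^1(f^{-1}(P),\C)$ in $H_D\ot\C$ is represented by $\nabla(\rho_Px)$, and
\[
(\nabla(\rho_Px),\theta_\gamma)=-2\pi i\,\Res_P\la x,\theta_\gamma\ra .
\]
So $\theta_\gamma$ has the stated residues. For any $\theta_\gamma$ with these residues, the linear form $\Gamma+\frac1{2\pi i}(\ \cdot\ ,\theta_\gamma)$ kills the image of $H^1(D)$ and agrees with $\Gamma$ on $F^1H_D$. It therefore descends to $H_\C$ and restricts to $\reg_\Gamma$ on $F^1H$. Evaluate it on $\wt\omega$ and use Proposition \ref{recip}.
\end{proof}

\begin{cor}\label{all}
Let $Y$ be any smooth projective surface and $\xi\in H^3_\cM(Y,\Q(2))$. There are a blow-up $\pi:X\to Y$, a fibration of curves $f:X\to\P^1$ and an element $\xi'$ supported on $f^{-1}(0)$ with $\pi_*\xi'=\xi$. Thus Theorem \ref{main} with $R=\{\infty\}$ computes the regulator of $\xi$ modulo $\NS(Y)$ by rational 2-forms with poles along one smooth curve of $Y$.
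\end{cor}
\begin{proof}
A multiple of $\xi$ is represented by functions $h_i$ on curves $Z_i$ with $\sum\mathrm{div}(h_i)=0$. Choose a reduced very ample divisor $Y_0\supset\bigcup Z_i$ of positive arithmetic genus. A general $Y_\infty\in|Y_0|$ is smooth and meets $Y_0$ transversally, away from the singular points of $Y_0$ and the zeros and poles of the $h_i$. Blow up $Y_0\cap Y_\infty$. The pencil becomes a fibration with $f^{-1}(0)\cong Y_0$, and the same functions define $\xi'$. The map $\pi_*$ commutes with regulators and sends $\NF$ into $\NS(Y)\ot\Q$.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 4.1]{As}. At a totally degenerate semistable fiber the kernel of the log monodromy is isotropic and contains $\U\op\ol\U$, so $\U=0$. Let $R$ contain the points where the Kodaira--Spencer map is not bijective. By their construction, the forms in Asakura's space $\Lambda^1(X)_{\mathrm{rat}}$ have primitives $\eta_Q$ which are sums of a section of $\cH_e$ and a meromorphic section of $F^1$. Hence every term of $\Res(\omega,\theta)$ vanishes, and these forms lie in $\Lambda_m$ for large $m$.
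\end{rem}

\begin{rem}
For semistable $f$, the Riemann--Roch theorem gives
\[
h^1(C,\cU_e)=(g(C)-1)\,\mathrm{rank}\,\U+h^{1,0}(X)-g(C).
\]
This is zero if $C=\P^1$, since $\U$ is then constant. It is positive if $g(C)\geq2$ and $\U\neq0$, for instance for a product of two curves of genus two.
\end{rem}

\begin{rem}
The pole order must be allowed to grow linearly with $\kappa$. If $R=\{Q\}$, then $h^0(\cK(mQ))\leq h^{2,0}(X)+gm$, so $\ol\Lambda_m=F^1H$ forces $m\geq h^{1,1}(H)/g$. For the surfaces $X_l$ of \cite[Remark 5.4 (i)]{As}, with $l$ prime and $Q=\infty$, one has $\kappa=l$ and $h^{1,1}(H)=2l/3+O(1)$, while our bound is $3l+1$. We do not claim that the constant $\binom{g+2}{2}$ is optimal.
\end{rem}

\section{Application: Fibrations with $\mu_l$-action}\label{tower-sect}
\subsection{Kernel and cokernel of the real regulator}
Let $f:X\to C$ be any fibration of curves. Let $\phi$ be a nonconstant rational function on $C$ which is not a proper power, and $B$ its set of zeros and poles. Let $\Sigma\subset C\setminus B$ be a nonempty finite set containing the critical values of $f$ outside $B$, and take $T=B\cup\Sigma$.

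Let $C_l\to C$ be the covering $w^l=\phi$, and $f_l:X_l\to C_l$ a $\mu_l$-equivariant desingularization of the base change. Let $D_l$ be the union of the fibers above $\Sigma$. We write $H_l$ and $M_l$ for the groups $H$ and $M$ of $(f_l,D_l)$, and
\[
\delta_l:\Hdg(D_l)_\R\ot\C\lra\Ext^1_{\R\text{-}\MHS}(\R,H_{l,\R}(2))\ot\C
\]
for the complexification of $\delta_\R$. For $\lambda=k/l$, a superscript $\lambda$ denotes the part on which $\mu_l$ acts as it does on $w^k$. The source and the target of $\delta_l^\lambda$ depend only on $\lambda\in\Q/\Z$, and not on $l$.

For $\lambda\in\R$, let $\cE_\lambda$ be the vector bundle on $C$ formed by the sections $a$ of $j_*F^1$ such that $\phi^\lambda a$ has logarithmic growth. Note that $\cE_{\lambda+1}\cong\cE_\lambda$.

\begin{thm}\label{tower}
There is a finite set $Z\subset\Q/\Z$, independent of $l$, such that for $\lambda=k/l\notin Z$,
\begin{align*}
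\dim\Ker(\delta_l^\lambda)&\leq h^0(C,\cE_\lambda)+h^0(C,\cE_{-\lambda}),\\
\dim\Coker(\delta_l^\lambda)&\leq h^1(C,\cE_\lambda)+h^1(C,\cE_{-\lambda}).
\end{align*}
\end{thm}
\begin{proof}
Put $\nabla_\lambda=\nabla+\lambda\,d\log\phi$. Call $\lambda\in\R$ \emph{resonant} if the local monodromy of $\nabla_\lambda$ has the eigenvalue $1$ at some point of $B$. The resonant numbers form a nonempty set, stable under $\lambda\mapsto-\lambda$ and $\lambda\mapsto\lambda+1$, and finite modulo $\Z$. So it suffices to treat one of the bounded open intervals $I$ in its complement. On $I$ the bundles $\cE_{\pm\lambda}$ are constant, and so are the spaces
\[
A_\pm:=H^0(C,\Omega^1_C(\log T)\ot\cE_{\pm\lambda}).
\]

Let $\lambda=k/l\in I$. By non-resonance, multiplication by $w^k$ identifies $H^1(S,\nabla_\lambda)$ with $M_l^\lambda$, and this space has dimension $2g\kappa$. For the same reason the growth conditions in (F2) and (F3) coincide at $B$ on the $\pm\lambda$-parts. Hence \eqref{perp} gives $(F^2M_l)^{\pm\lambda}=w^{\pm k}A_\pm$. The conjugate of $w^{-k}\theta_-$ is $w^k|\phi|^{-2\lambda}\ol{\theta_-}$. By Lemma \ref{real}, the kernel and cokernel of $\delta_l^\lambda$ are therefore isomorphic to those of
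\begin{equation}\label{psi}
A_+\op\ol{A_-}\lra H^1(S,\nabla_\lambda),\qquad
(\theta_+,\ol{\theta_-})\longmapsto\big[\theta_++|\phi|^{-2\lambda}\ol{\theta_-}\big].
\end{equation}

Now keep $A_\pm$ fixed and let $\lambda$ be any complex number. Let $\Sol_\lambda$ be the space of triples $(\theta_+,\ol{\theta_-},u)$, where $\theta_\pm\in A_\pm$ and $u$ is a $C^\infty$ section of $\cH$ on $S$ satisfying
\begin{equation}\label{sol}
\nabla_\lambda u=\theta_++|\phi|^{-2\lambda}\ol{\theta_-}.
\end{equation}
On the universal covering this reads $\nabla(\phi^\lambda u)=\phi^\lambda\theta_++\bar\phi^{-\lambda}\ol{\theta_-}$, and the right side is closed. So $u$ is determined by $\theta_\pm$ and its value at a base point. Single-valuedness along a set of generators of $\pi_1(S)$ is a finite linear system for these data, whose coefficients are entire functions of $\lambda$. Hence $\dim\Sol_\lambda$ equals its minimum outside a closed discrete subset of $\C$. Such a subset meets $I$ in a finite set.

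By Proposition \ref{key} in the appendix, the minimum is at most $h^0(\cE_{\lambda_0})+h^0(\cE_{-\lambda_0})$ for $\lambda_0\in I$. Since $\Sol_\lambda$ maps onto the kernel of \eqref{psi}, the first inequality follows. Finally, $\dim A_\pm\geq\chi(\cE_{\pm\lambda})+g\kappa$ by Riemann--Roch, so
\[
\dim\Coker(\delta_l^\lambda)\leq\dim\Ker(\delta_l^\lambda)-\chi(\cE_\lambda)-\chi(\cE_{-\lambda}).
\]
This gives the second inequality.
\end{proof}

\subsection{Surjectivity and injectivity}
We enlarge $Z$ so that it contains the resonant classes. Let $n_0$ be a common denominator of its elements. If $l$ is prime to $n_0$, then $k/l\notin Z$ for $0<k<l$.

\begin{cor}\label{surj}
Let $C=\P^1$ and $\phi=t$. Suppose that at each point other than $0,\infty$ the local monodromy is unipotent, and $H^1$ of the fiber is a direct sum of pure $\Q$-Hodge structures. (Semistable fibers which are totally degenerate or of compact type satisfy this.) Then the cokernel of
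\[
\reg_\R:H^3_\cM(X_l,\Q(2))\ot\R\lra H^3_\cD(X_l,\R(2))
\]
has dimension bounded independently of $l$. If $\reg_\R$ is surjective for $X$, for instance if $h^{2,0}(X)=0$, then it is surjective for all $X_l$ with $l$ prime to $n_0$.
\end{cor}
\begin{proof}
Let $\lambda=k/l$ be non-resonant. By (F2) and unipotence, $\cE_\lambda\,dt/t$ is the $\lambda$-part of the direct image of $\Omega^2_{X_l}$ on $C$. The group $H^1(C_l,f_{l*}\Omega^2_{X_l})$ is dual to $H^0(C_l,R^1f_{l*}\O)=H^1(X_l,\O)$. The latter is a quotient of $H^1(X_l,\C)=H^0(C_l,R^1f_{l*}\C)$, which has no non-resonant part. Hence $h^1(\cE_{\pm\lambda})=0$, and $\delta_l^\lambda$ is surjective for $\lambda\notin Z$.

The splitting hypothesis gives $\Hdg(D_l)_\R=\Hdg(D_l)_\Q\ot\R$. By Theorem \ref{known}, the image of $\delta_l$ is thus spanned by regulators. Decomposable elements account for $\NF$. This proves the first assertion. If $l$ is prime to $n_0$, only the part $\lambda=0$ remains, and it is covered by pull-backs from $X$.
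\end{proof}

This applies to the fibrations of curves in the class of \cite{AO2}. For them it proves the non-vanishing expected there on every component of type $(1,1)$, apart from finitely many $\lambda$.

\begin{cor}\label{inj}
Let $f$ be arbitrary. Suppose that the zeros and poles of $\phi$ are simple, that $f$ is smooth over them, and that $\deg\phi>\deg f_*\omega_{X/C}$. Then $\delta_l^\lambda$ is injective for $\lambda\notin Z$. In particular, if $l$ is prime to $n_0$, the real regulators of $H^3_{\cM,D_l}(X_l,\Q(2))$ span, modulo $\NF$, a space of dimension at least $(l-1)\dim\Hdg(D)_\Q$.
\end{cor}
\begin{proof}
Here $0$ is resonant. For $0<\lambda<1$ we have $\cE_\lambda=\cE(-\phi^*\infty)$. A nonzero section would give a line subsheaf of degree $\deg\phi$ in $f_*\omega_{X/C}$. The quotient would have negative degree, contrary to (F4). So $h^0(\cE_{\pm\lambda})=0$, and Theorem \ref{tower} applies. For the last assertion, use Theorem \ref{known} and the fact that $H^1(D_l)$ is the sum of $l$ copies of $H^1(D)$, permuted by $\mu_l$.
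\end{proof}

Corollary \ref{inj} is a statement modulo $\NF$. Passing to $\NS(X_l)$ lowers the dimension by at most the Mordell--Weil rank of $f_l$. On the boundedness of this rank in such towers see \cite{MW}, which we do not use.

\begin{exmp}
Let $n=2g+1$, and let $T_n$ be the polynomial with $T_n(x+x^{-1})=x^n+x^{-n}$. For $c\neq\pm2$ consider
\[
X_l:\ y^2=T_n(x)+c+w^l,\qquad t=w^l .
\]
The surface $X_1$ is rational. Its singular fibers over $t\neq\infty$ lie over $t=\pm2-c$, and are rational curves with $g$ nodes. By Corollary \ref{surj}, the real regulator of $X_l$ is surjective for $l$ prime to $n_0$.

Let $l>\max(2n,n_0)$ be prime and $\lambda=k/l$ with $0<k<l$. An Euler characteristic count gives $\dim H_l^\lambda=2g$. The forms $x^{i-1}dx/y$, $1\leq i\leq g$, are a frame of $\cE$ away from $\infty$. At $\infty$, the substitution $x=t^{1/n}x_1$, $y=t^{1/2}y_1$ gives good reduction, and $x^{i-1}dx/y=t^{i/n-1/2}x_1^{i-1}dx_1/y_1$. Hence
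\[
h^{2,0}(H_l^\lambda)=h^{0,2}(H_l^{1-\lambda})=\#\{1\leq i\leq g\mid\lambda<\tfrac12-\tfrac in\}.
\]
In particular $h^{1,1}(H_l^{1/l})=g$. The divisor classes in the non-invariant part of $H_l$ form a $\Q(\zeta_l)$-vector space, whose dimension is therefore at most $g$. By surjectivity, the indecomposable part of $H^3_\cM(X_l,\Q(2))$ has dimension at least
\[
2g(l-1)-2l\sum_{i=1}^g\Big(\frac12-\frac in\Big)-g(l-1)=\frac{g(g+1)}{2g+1}\,l-g .
\]
If $c$ is algebraic, the surfaces and the cycles are defined over $\ol\Q$.
\end{exmp}

\begin{exmp}
Let $f$ be given by the pencil of plane quartics $x_0(x_0^3+x_1^3+x_2^3)+tG=0$, with $G$ general. Here $g=3$ and $\deg f_*\omega_{X/\P^1}=3$. The fiber over $0$ has an elliptic component, so \cite[Theorem 4.1]{As} does not apply to it. The line $x_0=0$ meets the cubic in three flexes, whose differences are torsion. Hence $\dim\Hdg(f^{-1}(0))_\Q=2$. Take any $\phi$ of degree at least $4$ as in Corollary \ref{inj}, and $l$ prime to $n_0$. Then the fibers of $X_l$ over $t=0$ support $2(l-1)$ elements whose real regulators are independent modulo $\NF$. These regulators are computed by Theorem \ref{main}.
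\end{exmp}

\section{Appendix: The twisted Gauss--Manin connection}\label{app}
We keep the notation of the proof of Theorem \ref{tower}. Fix $\lambda_0\in I$, and let $\lambda=\lambda_0+is$ with $s\to+\infty$. The absolute value of $|\phi|^{2\lambda}$ does not depend on $s$.

\begin{prop}\label{key}
For large $s$ we have $\dim\Sol_\lambda\leq h^0(\cE_{\lambda_0})+h^0(\cE_{-\lambda_0})$.
\end{prop}

Choose a dense Zariski open set $S'\subset S$ which $\phi$ maps, as a finite unramified covering, onto the complement of a finite set in $\C^\times$. Norms on compact subsets of $S'$ are taken with respect to any fixed metrics.

\begin{lem}\label{far}
For each compact $L\subset S'$ there are a compact $L'\subset S'$ and a constant $c$ such that, for large $s$, every $C^\infty$ section $v$ of $\cH$ on $S'$ satisfies
\[
\sup_L|v|\leq\frac cs\,\sup_{L'}|\nabla_\lambda v| .
\]
\end{lem}
\begin{proof}
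Let $P\in S'$. There is a loop $y\mapsto\phi(P)e^{h(y)+iy}$ in $\phi(S')$, where $h$ is real, smooth and $2\pi$-periodic with $h(0)=0$. Some multiple of it lifts to a closed loop at $P$, parametrized by $0\leq y\leq y_1$. Normalize $\phi^\lambda$ to be $1$ at $y=0$. Then $|\phi^\lambda|\leq c_1e^{-sy}$ on the loop. Integrating $\nabla(\phi^\lambda v)=\phi^\lambda\nabla_\lambda v$ in a flat frame, we get
\[
|v(P)|\leq c_2e^{-sy_1}|v(P)|+\frac{c_2}{s}\sup_{\rm loop}|\nabla_\lambda v| .
\]
For large $s$ the first term on the right is absorbed by the left side. Multiplying the loop in $\C^\times$ by constants close to $1$ makes the estimate uniform near $P$. Cover $L$ by finitely many such neighborhoods.
\end{proof}

\begin{lem}\label{near}
Let $\varepsilon(z)\to0$ as $z\to0$. There are arbitrarily small $r>0$, and for each of them a constant $c$, with the following property. If $\psi$ is a $C^\infty$ vector-valued function of logarithmic growth on $0<|z|\leq2r$ with $|\partial_{\bar z}\psi|\leq\varepsilon(z)|z|^{-1}|\psi|$, then
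\[
|\psi(z)|\leq c\,|z|^{-1/2}\sup_{r\leq|\zeta|\leq2r}|\psi(\zeta)|\qquad(0<|z|\leq r).
\]
\end{lem}
\begin{proof}
By scaling, $\frac1\pi\int_\C|\zeta|^{-3/2}|z-\zeta|^{-1}dA(\zeta)=c_0|z|^{-1/2}$ with $c_0<\infty$. Take $r$ so small that $c_0\varepsilon\leq1/2$ on $|z|\leq2r$. Let $\rho$ be a cut-off function supported in this disc and equal to $1$ on $|z|\leq r$. By logarithmic growth, $K:=\sup|z|^{1/2}|\rho\psi|$ is finite, and the Cauchy--Pompeiu formula
\[
(\rho\psi)(z)=\frac1\pi\int\frac{\rho\,\partial_{\bar\zeta}\psi+\psi\,\partial_{\bar\zeta}\rho}{z-\zeta}\,dA(\zeta)
\]
holds with no contribution from the origin. It gives $K\leq K/2+c'\sup_{r\leq|\zeta|\leq2r}|\psi|$, where $c'$ depends only on $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $\theta_\pm\in A_\pm$ put $a_\pm=\theta_\pm/d\log\phi$. These are holomorphic sections of $F^1$ on $S'$. Let $A^0\subset A_+\op\ol{A_-}$ be the subspace on which $a_\pm\in H^0(C,\cE_{\pm\lambda_0})$, and let $A^1$ be a complement.

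By Lemma \ref{far}, the map $\Sol_\lambda\to A_+\op\ol{A_-}$ is injective for large $s$. If the proposition fails, there is therefore a sequence $s\to\infty$ with solutions of \eqref{sol} for which $(\theta_+,\ol{\theta_-})$ is a unit vector in $A^1$. Passing to a subsequence, we may assume that these vectors converge. Let $a_\pm^\infty$ be the limits of $a_\pm$. We obtain a contradiction by showing that $a_\pm^\infty$ is a section of $\cE_{\pm\lambda_0}$ at each $P\in C\setminus S'$. For $P\in B$ this is clear, since $d\log\phi$ generates $\Omega^1_C(\log T)$ there.

First we determine $u$ on $S'$. The section $v=\lambda u-a_++|\phi|^{-2\lambda}\ol{a_-}$ satisfies
\[
\nabla_\lambda v=-\nabla a_++|\phi|^{-2\lambda}\ol{\nabla a_-},
\]
which is bounded on compact sets independently of $s$. By Lemma \ref{far},
\begin{equation}\label{asym}
\lambda u=a_+-|\phi|^{-2\lambda}\ol{a_-}+O(1/s)
\end{equation}
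uniformly on compact subsets of $S'$.

Now let $P\notin S'\cup B$. Pass to a ramified covering of a disc at $P$, with coordinate $z$, on which the monodromy is unipotent. We use the classical form of the period matrix, a case of the nilpotent orbit theorem \cite{Sc}. There is a real symplectic flat frame $(\alpha,\beta)$ such that the column $e=\alpha+\tau\beta$ is a single-valued frame of $F^1$, where
\[
\tau=\frac{\log z}{2\pi i}N+\tau_0(z).
\]
Here $N$ is real, symmetric and positive semidefinite, $\tau_0$ is symmetric and holomorphic at $0$, and $\mathrm{Im}\,\tau_0(0)$ is positive definite on the kernel of $N$.

Put $Y=\mathrm{Im}\,\tau=yN+\mathrm{Im}\,\tau_0$, where $y=-\frac1{2\pi}\log|z|$. Then $Y^{-1}$ is bounded near $0$, and hence so is $yNY^{-1}=1-(\mathrm{Im}\,\tau_0)Y^{-1}$. Since $e-\bar e=2iY\beta$, we obtain
\[
\nabla e=\Xi\,(e-\bar e)\,dz,\qquad \Xi=\frac{d\tau}{dz}(2iY)^{-1}=o(|z|^{-1}).
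\]

Define column vectors $\psi_+=\lambda\la u,\bar e\ra$ and $\psi_-=\lambda|\phi|^{2\lambda}\la u,e\ra$. As $F^1$ is isotropic, $\la\theta_+,e\ra=\la\ol{\theta_-},\bar e\ra=0$. So the two components of \eqref{sol} give
\[
\partial_{\bar z}\psi_+=\ol\Xi\,(\psi_+-|\phi|^{-2\lambda}\psi_-),\qquad
\partial_z\psi_-=\Xi\,(\psi_--|\phi|^{2\lambda}\psi_+).
\]
The function $\phi$ is invertible at $P$. Hence $\psi=(\psi_+,\ol{\psi_-})$ satisfies the inequality of Lemma \ref{near}, with a function $\varepsilon$ independent of $s$. For each fixed $s$, integration of \eqref{sol} shows that $u$ has logarithmic growth, and then so does $\psi$.

By \eqref{asym}, $\psi$ converges to $(\la a_+^\infty,\bar e\ra,-\la a_-^\infty,\bar e\ra)$ uniformly on compact subsets of the punctured disc. Lemma \ref{near} therefore gives $\la a_\pm^\infty,\bar e\ra=O(|z|^{-1/2})$. We have $\la e_i,\bar e_j\ra=-2iY_{ij}$, and $Y^{-1}$ is bounded. So the coordinates of $a_\pm^\infty$ in the frame $e$ are $O(|z|^{-1/2})$. They are holomorphic on the punctured disc, and hence extend across $0$. Thus $a_\pm^\infty$ has logarithmic growth at $P$, which completes the proof.
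\end{proof}

\end{document}
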